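\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALGRand}{\ALG^{\mathrm{rand}}}
\newcommand{\ALGRobust}{\ALG^{\mathrm{robust}}}
\newcommand{\ALGOnline}{\ALG^{\mathrm{online}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hcost}{\widehat{\mathrm{cost}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hs}{\hat s}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lev}[1]{\langle #1\rangle}

\title{Tight Bounds for Online Page Migration with ML Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{page migration} with page size $D$ when the request sequence is
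predicted in advance. Indyk, Mallmann-Trenn, Mitrovi\'c and Rubinfeld obtained
the competitive ratio $(1+\eps)(1+\cO(q))$ if at most a fraction $q$ of every
$\eps D$ consecutive predictions is wrong. For windows of length $D$ this gives
$1+\cO(\sqrt q)$. We prove the ratio $\frac{1+2q}{1-2q}$ in every metric space,
under a single assumption that is weaker than theirs for all $\eps\le1$. Under
this assumption the ratio is exactly optimal among deterministic algorithms, for
$q\le 1/13$ and $D\to\infty$. In the original window model we determine the
optimal coefficient of $q$ for every window length, for both deterministic and
randomized algorithms. It is $4$ when $\eps\le 1$. On uniform metrics
randomization lowers it to at most $2+2\eps$, and cannot lower it below $2$.
Finally, at the price of a factor $1+\cO(\lambda)$ we make the deterministic
algorithm $\cO(1/\lambda)$-competitive on all inputs, without knowing $q$.
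\end{abstract}

\section{Introduction}

Learned predictions allow online algorithms to beat worst-case lower bounds in
caching~\cite{LV}, ski rental and scheduling~\cite{PSK}, metrical task
systems~\cite{ACEPS} and many other problems. Once predictions are known to help,
one would like to know how much each prediction error must cost, and which
algorithm pays the least for it.

We address this question for \emph{page migration}~\cite{BS}. A page located in
a metric space has to serve requests that arrive one at a time. A request costs
its distance to the page, and relocating the page costs $D$ times the distance
traveled. Without predictions and for large $D$, the best ratios we know of are
$4$ for deterministic algorithms~\cite{BBM} and $2.618\ldots$ for randomized
ones~\cite{W}.

Indyk, Mallmann-Trenn, Mitrovi\'c and Rubinfeld~\cite{IMMR} gave the algorithm a
predicted sequence $\hs$ that is wrong on at most a fraction $q$ of each window
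of $\eps D$ requests. Their algorithm for general metrics follows the best
solution for $\hs$ among those that move only at multiples of $\eps D$. Their
proof gives the ratio $(1+\eps)R(q)$, where
\[
  R(q)=\frac{1+2q}{1-2q}=1+4q+\cO(q^2).
\]
If the error rate is known only for windows of length $D$, optimizing over
$\eps$ yields $1+\cO(\sqrt q)$. They removed the factor $1+\eps$ for uniform
metrics, where their proof gives $\frac{1+4q}{1-4q}$, and they showed a lower
bound of $1+\Omega(q)$. We are not aware of any later improvement of these
bounds.

\paragraph{Our results}
Let $\ALG$ be the algorithm that follows an unrestricted optimal solution for
$\hs$. We show that $\ALG$ is $R(q)$-competitive in every metric space whenever
each interval $I$ contains at most $q(|I|+D)$ errors. This condition follows
from the window condition for every $\eps\le1$. So the factor $1+\eps$
disappears, and for windows of length $D$ the excess over $1$ drops from
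$\cO(\sqrt q)$ to $4q+\cO(q^2)$. Under our condition, for each $q\le1/13$, no
deterministic algorithm achieves a ratio below $R(q)$ for all $D$.

We also settle the window model to first order in $q$, including windows longer
than $D$. For each fixed $\eps>0$, the best ratio achievable for all metrics and
all $D$ is
\[
  1+c(\eps)\,q+o(q),\qquad
  c(\eps)=\begin{cases}
    4 & \eps\le 1,\\
    8\eps/(1+\eps) & 1\le\eps\le3,\\
    2\eps & \eps\ge3 .
  \end{cases}
\]
The upper bound is attained by $\ALG$, which knows neither $q$ nor $\eps$ and
ignores the actual requests. The lower bound holds for all randomized online
algorithms, even those that know both parameters.

On uniform metrics the deterministic coefficient for $\eps\le1$ is still $4$,
but randomization helps. The table lists the bounds for $\eps\le1$ and small
$q$. The lower bounds are for $D\to\infty$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
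\begin{tabular}{llll}
\hline
 & Upper bound of~\cite{IMMR} & Our upper bound & Our lower bound\\
\hline
General, deterministic & $(1+\eps)R(q)$ & $R(q)$ & $1+4q$\\
General, randomized & $(1+\eps)R(q)$ & $R(q)$ & $1+4q-8q^2$\\
Uniform, deterministic & $1+8q+\cO(q^2)$ & $R(q)$ & $1+4q$\\
Uniform, randomized & $1+8q+\cO(q^2)$ & $1+(2+2\eps)q+\cO(q^2)$ & $1+2q-4q^2$\\
\hline
\end{tabular}
\end{center}

Last, for any $\lambda\in(0,1/2]$ we give an algorithm that is
$\cO(1/\lambda)$-competitive on all inputs and
$\frac{1+\lambda}{1-\lambda}R(q)$-competitive for all $q\le1/3$ simultaneously.
The robust algorithm of~\cite{IMMR} has to be tuned to a bound on $q$, and it
abandons the prediction once this bound is exceeded.

We do not determine the second-order terms in the window model, the exact ratio
for $q>1/13$, or the randomized coefficient for uniform metrics within the range
$[2,2+2\eps]$.

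\subsection{Related Work}

The closest work is~\cite{IMMR}. From it we take the model, the algorithm
$\ALG$, the comparison inequality~\eqref{eq:twin} below, and the plan of
switching to a classical algorithm when too many errors are seen. Khodak et
al.~\cite{KBTV} show how to learn predictions for page migration, using the bound
$(1+\eps)(1+\cO(q))$ as their starting point.

Page migration is a metrical task system, so general results on such systems
apply to it. The dual predictions of Coester, Tudose and Turoczy~\cite{CTT} give
the cost $\OPT+2\sum_t d(s_t,\hs_t)$ here. A single wrong prediction can make
this arbitrarily larger than $\OPT$. Generic methods for combining
algorithms~\cite{BB,ACEPS} lose a constant factor or an additive term depending
on the diameter. Trade-offs between consistency and robustness for general task
systems are studied in~\cite{CSW}.

We use several standard tools. Our error condition is the leaky-bucket constraint
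of network calculus~\cite{Cruz}, and Lemma~\ref{lem:levels} is the
one-dimensional coarea formula. Quadratic regularization is common in online
learning, and so is the rounding of fractional solutions on uniform metrics (see,
e.g.,~\cite{BB}). Our deterministic two-point lower bound adapts the classical
argument for the lower bound of $3$~\cite{BS}. Remark~\ref{rem:tradeoff} is the
usual ski-rental trade-off~\cite{PSK,WZ}.

\section{Preliminaries}

\paragraph{Page Migration}
An instance consists of a metric space $(X,d)$, an integer $D\ge2$, a start point
$p_0$ and requests $s_1,\dots,s_n\in X$. We take $X$ to be finite so that all
minima exist. A \emph{path} is a sequence $y=(y_0,\dots,y_n)$ in $X$ with
$y_0=p_0$. Its cost up to time $u$ is
\[
  \cost_u(y)=\sum_{t=1}^u\bigl(D\,d(y_{t-1},y_t)+d(y_t,s_t)\bigr).
\]
An online algorithm receives $\hs=(\hs_1,\dots,\hs_n)$ at the start and chooses
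$y_t$ after seeing $s_t$. It is $\gamma$-competitive on a class of inputs if its
expected cost is at most $\gamma\min_y\cost_n(y)$ on each of them. There is no
additive constant, and the adversary is oblivious. A metric is \emph{uniform} if
all nonzero distances equal $1$.

\begin{definition}[Mismatches]
Let $M=\{t: s_t\ne\hs_t\}$. For an interval $I\subseteq[n]$ of indices, let
$m(I)=|M\cap I|$.
\end{definition}

The first assumption below is that of~\cite{IMMR}, except that we also allow
$\eps>1$. Whenever we use it, $L=\eps D$ and $k=qL$ are positive integers.

\begin{assumption}\label{as:window}
Every interval $I$ with $|I|\le L$ satisfies $m(I)\le k$.
\end{assumption}

\begin{assumption}\label{as:bucket}
Every interval $I$ satisfies $m(I)\le q(|I|+D)$.
\end{assumption}

\begin{remark}\label{rem:implies}
Assumption~\ref{as:window} gives $m(I)\le k\lceil |I|/L\rceil\le q|I|+k$ for
every $I$. For $\eps\le1$ it therefore implies Assumption~\ref{as:bucket} with
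the same $q$.
\end{remark}

\paragraph{Notation}
We write $\hcost$ for the cost with $\hs$ in place of $s$. We fix a path $a$
minimizing $\hcost_n$ and a path $o$ minimizing $\cost_n$. The algorithm $\ALG$
follows $a$, and $\OPT$ follows $o$. Their actual costs are $A_t=\cost_t(a)$ and
$O_t=\cost_t(o)$. Finally, let
\[
  \kappa=q\cdot\max\Bigl\{1,\ \frac{2\eps}{1+\eps},\ \frac\eps2\Bigr\},
  \qquad\text{so that } 4\kappa=c(\eps)\,q .
\]

\section{Proof Overview}

\subsection{Following the prediction}

Let $\delta_t=d(a_t,o_t)$. As observed in~\cite{IMMR}, a mismatch at time $t$
contributes at most $2\delta_t$ to $A_n-O_n$. The analysis there cuts time into
pieces on which neither path moves, and pays the factor $1+\eps$ to make the
pieces long.

We instead cut the function $\delta$ into levels. Take a maximal interval $I$ on
which $\delta$ exceeds a given level. Per unit of height, the two paths together
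pay $|I|$ for service and $D$ for separating. They pay another $D$ for coming
back together, unless the input ends first. Call this total $w(I)$. We will show
that
\begin{equation}\label{eq:main}
  m(I)\le\rho\,w(I)\text{ for all such } I
  \quad\Longrightarrow\quad A_n-O_n\le2\rho\,(A_n+O_n).
\end{equation}
For $\rho<1/2$ the conclusion says that $A_n\le R(\rho)O_n$. Short intervals
cause no difficulty, since $w(I)\ge D$.

On uniform metrics we hedge between nearly optimal paths by adding a quadratic
penalty to the offline problem. In general metrics hedging gains nothing to first
order. To show this we build a space with exponentially many locations that are
equally good for $\hs$. Each mismatch reveals one new coordinate of the location
that is best for $s$, and one coordinate is not worth a migration.

\subsection{$\ALGRobust$, a robust version that does not know $q$}

We simulate a classical algorithm and follow $a$ only while it lies in a ball
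around $p_0$. The radius of the ball is the cost of the classical algorithm so
far, divided by $\lambda D$. While $a$ is outside the ball, the page waits. On
every input, waiting costs only a factor $1+\cO(\lambda)$. The ball also keeps
a switch to the classical algorithm affordable at all times. We can therefore
postpone the switch until the error rate exceeds the absolute constant $1/3$.

\section{The Analysis of $\ALG$ and $\ALGRand$}

This section proves our upper bounds.

\begin{theorem}\label{thm:main}
The following hold for every $D$.
\begin{enumerate}[(A)]
\item Under Assumption~\ref{as:bucket} with $q<1/2$, $\ALG$ is
$\frac{1+2q}{1-2q}$-competitive in every metric space.
\item Under Assumption~\ref{as:window} with any $\eps>0$ and $\kappa<1/2$,
$\ALG$ is $\frac{1+2\kappa}{1-2\kappa}$-competitive in every metric space. For
$\eps\le1$ we have $\kappa=q$.
\item Under Assumption~\ref{as:window} with $\eps\le1$ and $q\le1/8$, there is
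a randomized algorithm $\ALGRand$ for uniform metrics with competitive ratio
\[
  \frac{1-2q+\eta}{1-4q-\eta}=1+(2+2\eps)q+\cO(q^2),
  \qquad\text{where }\eta=\eps q(1+q).
\]
\end{enumerate}
\end{theorem}

\subsection{Establishing Eq.~\eqref{eq:main}}

For a nonnegative sequence $\delta$ with $\delta_0=0$ and a horizon $u\le n$, put
\[
  \|\delta\|_u=\sum_{t=1}^u\bigl(\delta_t+D|\delta_t-\delta_{t-1}|\bigr).
\]

\begin{lemma}\label{lem:compare}
Let $y,y'$ be paths and let $\delta_t=d(y_t,y'_t)$. For every $u\le n$,
\begin{align}
 \cost_u(y)-\cost_u(y')&\le\hcost_u(y)-\hcost_u(y')
    +2\sum_{t\in M\cap[u]}\delta_t,\label{eq:twin}\\
 \|\delta\|_u&\le\cost_u(y)+\cost_u(y').\label{eq:norm}
\end{align}
\end{lemma}
\begin{proof}
For every point $p$ we have $|d(y_t,p)-d(y'_t,p)|\le\delta_t$. Replacing $\hs_t$
by $s_t$ thus changes the difference of the two costs by at most $2\delta_t$,
which gives~\eqref{eq:twin}. For~\eqref{eq:norm}, use
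$\delta_t\le d(y_t,s_t)+d(y'_t,s_t)$ and
$|\delta_t-\delta_{t-1}|\le d(y_{t-1},y_t)+d(y'_{t-1},y'_t)$.
\end{proof}

A \emph{run} of $\delta$ at level $h\ge0$ is a maximal interval contained in
$\{t\in[u]:\delta_t>h\}$. For a function $\varphi$ on intervals, define
\[
  \lev{\varphi}=\int_0^\infty\sum_{I\text{ a run at level }h}\varphi(I)\,dh .
\]
This is linear and monotone in $\varphi$. The \emph{weight} of an interval is
$w(I)=|I|+D$ if $u\in I$, and $w(I)=|I|+2D$ otherwise. The horizon is $u=n$
unless we say otherwise.

\begin{lemma}\label{lem:levels}
We have $\lev m=\sum_{t\in M\cap[u]}\delta_t$, \
$\lev{|I|}=\sum_{t=1}^u\delta_t$, \ and \ $\lev w=\|\delta\|_u$.
\end{lemma}
\begin{proof}
The index $t$ lies in a run at level $h$ exactly when $h<\delta_t$. This gives
the first two identities. Next, $|\delta_t-\delta_{t-1}|$ is the measure of the
set of levels $h$ exceeded by exactly one of $\delta_{t-1}$ and $\delta_t$. Fix
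$h$. Since $\delta_0=0$, each run accounts for two such indices $t\in[u]$, except
that a run containing $u$ accounts for one. Integrating over $h$ gives the third
identity.
\end{proof}

Now let $\delta_t=d(a_t,o_t)$, and suppose that $m(I)\le\rho\,w(I)$ for every
run. Since $\hcost_n(a)\le\hcost_n(o)$, the two lemmas give
\[
  A_n-O_n\le2\lev m\le2\rho\lev w\le2\rho(A_n+O_n).
\]
This proves~\eqref{eq:main}.

\subsection{General Metric Spaces -- Theorem~\ref{thm:main} (A) and (B)}

Assumption~\ref{as:bucket} gives $m(I)\le q\,w(I)$ for all $I$, so part~(A)
follows from~\eqref{eq:main}. For part~(B) we need two more facts.

\begin{lemma}\label{lem:freeze}
If $0\le u\le n$ and $n-u<D$, then $a$ and $o$ are constant on $[u,n]$.
\end{lemma}
\begin{proof}
Suppose that a path travels a distance $\ell>0$ after time $u$. Stopping it at
time $u$ saves $D\ell$ and adds at most $(n-u)\ell<D\ell$ to the service cost,
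whatever the requests are. So the path is not optimal.
\end{proof}

\begin{lemma}\label{lem:kappa}
For integers $g\ge1$ let $\kappa_g=gk/\bigl(D+\max\{(g-1)L,D\}\bigr)$. Then
$\sup_g\kappa_g=\kappa$.
\end{lemma}
\begin{proof}
We have $\kappa_1=q\eps/2$. For $g\ge2$ we have
$\kappa_g\le qg\eps/(1+(g-1)\eps)$. This bound is monotone in $g$, equals
$2q\eps/(1+\eps)$ at $g=2$, and tends to $q$. Hence $\kappa_g\le\kappa$ for all
$g$. Conversely, $\kappa=\lim_g\kappa_g$ if $\eps\le1$, while $\kappa=\kappa_2$
if $1\le\eps\le3$ and $\kappa=\kappa_1$ if $\eps\ge3$.
\end{proof}

Let $I$ be a run of $\delta_t=d(a_t,o_t)$. By Lemma~\ref{lem:freeze}, $\delta$ is
constant from time $\max\{0,n-D+1\}$ on. As $\delta_0=0$, it follows that
$|I|\ge D$ if $n\in I$. So $w(I)\ge D+\max\{|I|,D\}$ whether or not $n\in I$. Put
$g=\lceil|I|/L\rceil$. Then $m(I)\le gk$ and $|I|\ge(g-1)L$, and therefore
$m(I)\le\kappa_g w(I)\le\kappa\,w(I)$. Part~(B) follows from~\eqref{eq:main}.

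\subsection{Uniform Metric Spaces -- Theorem~\ref{thm:main} (C)}

\subsubsection{The Algorithm $\ALGRand$}

A \emph{fractional path} is a sequence $x=(x_0,\dots,x_n)$ of probability
distributions on $X$, where $x_0$ is the point mass at $p_0$. For distributions
$\pi,\pi'$ write $\TV(\pi,\pi')=\sum_p(\pi(p)-\pi'(p))^+$ and
$\sigma(\pi)=\sum_p\pi(p)^2$. Let
\[
  F(x)=\sum_{t=1}^n\bigl(D\cdot\TV(x_{t-1},x_t)+1-x_t(s_t)\bigr),
\]
and define $\hat F$ in the same way with $\hs$. Joining consecutive distributions
by maximal couplings gives a random path $y$ with $y_t\sim x_t$ and
$\Pr[y_t\ne y_{t-1}]=\TV(x_{t-1},x_t)$. Its expected costs on $s$ and $\hs$ are
$F(x)$ and $\hat F(x)$. In particular, $F(x)\ge O_n$ for every fractional path.

The algorithm $\ALGRand$ computes a fractional path minimizing the convex
function
\begin{equation}\label{eq:reg}
  \hat F(x)+q\sum_{t=1}^n\sigma(x_t),
\end{equation}
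and follows the corresponding random path.

\subsubsection{Proof}

The main step is to show that a fractional path cannot be spread out unless it is
expensive.

\begin{lemma}\label{lem:spread}
Every fractional path $x$ satisfies $\sum_{t=1}^n(1-\sigma(x_t))\le2F(x)-O_n$.
\end{lemma}
\begin{proof}
Fix a distribution $\pi$. The continuous function
$\theta\mapsto\sum_p(2\pi(p)-\theta)^+$ equals $2$ at $\theta=0$. It is at most
$1$ at $\theta=\sigma(\pi)$, because $(2z-\theta)^+\le z^2/\theta$ for
$\theta>0$. So it equals $1$ at some $\theta_\pi\le\sigma(\pi)$. Define the
distribution $\pi^*(p)=(2\pi(p)-\theta_\pi)^+$. The map $\pi\mapsto\pi^*$ fixes
point masses, and
\[
  \pi^*(p)\ge2\pi(p)-\sigma(\pi),\qquad \TV(\pi^*,\nu^*)\le2\,\TV(\pi,\nu).
\]
For the second inequality, assume by symmetry that $\theta_\pi\ge\theta_\nu$.
Then $(\pi^*(p)-\nu^*(p))^+\le2(\pi(p)-\nu(p))^+$ for each $p$, and we sum over
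$p$.

Applying the map to every $x_t$ gives a fractional path $x^*$ with
\[
  O_n\le F(x^*)\le\sum_t\bigl(2D\,\TV(x_{t-1},x_t)+1-2x_t(s_t)+\sigma(x_t)\bigr)
  =2F(x)-\sum_t(1-\sigma(x_t)).\qedhere
\]
\end{proof}

Let $x$ minimize~\eqref{eq:reg}, let $y$ be its random path, and put
$\delta_t=\mathbb E\,d(y_t,o_t)=1-x_t(o_t)$. Take expectations in
Lemma~\ref{lem:compare} and use the convexity of $\|\cdot\|_n$. With
Lemma~\ref{lem:levels} this gives
\begin{equation}\label{eq:u1}
  F(x)-O_n\le\hat F(x)-\hcost_n(o)+2\lev m,\qquad \lev w\le F(x)+O_n .
\end{equation}
View $o$ as a fractional path. The one-sided derivative of~\eqref{eq:reg} at $x$
toward $o$ is nonnegative, and $\hat F$ is convex. Hence
\begin{equation}\label{eq:u2}
  \hat F(x)-\hcost_n(o)\le2q\sum_t\bigl(x_t(o_t)-\sigma(x_t)\bigr).
\end{equation}

It remains to bound $\lev m$. The function
$\pi\mapsto1-\pi(\hs_t)+q\sigma(\pi)$ is $(1+2q)$-Lipschitz with respect to
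$\TV$. The argument of Lemma~\ref{lem:freeze} therefore shows that $x$, like $o$,
is constant on $[u,n]$ whenever $(1+2q)(n-u)<D$. So a run containing $n$ has
length at least $D/(1+2q)$. Thus every run satisfies
$w(I)\ge D+D/(1+2q)\ge2D/(1+q)$, which implies $2k=2q\eps D\le\eta\,w(I)$. By
Remark~\ref{rem:implies},
\begin{equation}\label{eq:u3}
  2\lev m\le2q\sum_t\bigl(1-x_t(o_t)\bigr)+\eta\lev w .
\end{equation}
When we add~\eqref{eq:u2} and~\eqref{eq:u3}, the terms $x_t(o_t)$ cancel.
By~\eqref{eq:u1} and Lemma~\ref{lem:spread},
\[
  F(x)-O_n\le2q\sum_t(1-\sigma(x_t))+\eta\lev w
  \le2q\bigl(2F(x)-O_n\bigr)+\eta\bigl(F(x)+O_n\bigr).
\]
Since $4q+\eta<1$, rearranging proves part~(C).

\section{Lower Bounds}

Here $q$ and $\eps$ are fixed, and $o(1)$ refers to $D\to\infty$. The metric
space and the prediction may depend on $D$. The algorithm knows all parameters.

\begin{theorem}\label{thm:lower}
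Online algorithms obey the following lower bounds on their competitive ratio.
\begin{enumerate}[(A)]
\item Under Assumption~\ref{as:bucket} with $0<q\le1/13$, deterministic
algorithms for general metrics have ratio at least $\frac{1+2q}{1-2q}-o(1)$.
\item Under Assumption~\ref{as:window}, randomized algorithms for general metrics
have ratio at least $1+4\kappa-9\kappa^{3/2}-o(1)$ if $\kappa\le1/16$, and at
least $1+4q-8q^2-o(1)$ if $q\le1/4$.
\item Under Assumption~\ref{as:window} with $q\le1/2$, on a space of two points,
deterministic algorithms have ratio at least $1+4q-o(1)$, and randomized
algorithms have ratio at least $1+\frac{2q}{1+2q}-o(1)$.
\end{enumerate}
\end{theorem}

Parts (A) and (B) use spaces $X=P\cup Q$ with two disjoint sides. Distinct points
on the same side are at distance $2$, and points on opposite sides are at
distance $1$ or $3$. Every such assignment is a metric, because the only
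triangles are $(2,2,2)$, $(1,1,2)$, $(1,3,2)$ and $(3,3,2)$. The start $p_0$ lies
in $Q$, is at distance $1$ from all of $P$, and is never requested. Every other
point of $Q$ is requested at most once.

We use the following \emph{accounting rule}. Serving a request in $Q$ from a
point of $Q$ is always charged $2$, and movement is charged $D-2$ per unit of
distance. The total charge is at most the true cost. Indeed, each request in $Q$
that is served for free needs its own move to that point, and every move has
length at least $1$.

\subsection{Deterministic Algorithms -- Theorem~\ref{thm:lower} (A)}

Put
\[
  b=\lfloor1/q\rfloor-2\ge11,\qquad
  N=\Bigl\lfloor\frac{D-b}{1/q-b}\Bigr\rfloor\le\frac D2,\qquad W=D+bN .
\]
As $D\to\infty$ we have $N\to\infty$ and $N/W\to q$. Let $P=\{\alpha,\beta\}$,
and let all distances between the sides be $1$. The prediction has $N$ blocks of
length $b$. Each block consists of $\alpha$, $\beta$ and then $b-2$ new points of
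$Q$.

The actual requests follow the prediction up to the end of the block in which the
algorithm first moves. Let $z\in P$ be a point other than the destination of this
move. In all later blocks, both of the first two requests are to $z$. The
mismatches are exactly $b$ apart. So an interval $I$ with $i\ge1$ mismatches has
$|I|\ge(i-1)b$. Also $i\le N$ gives $i/q\le(i-1)b+D$. Hence
Assumption~\ref{as:bucket} holds.

\paragraph{Case 1: the algorithm never moves.}
It pays $(2b-2)N$, whereas moving to $\alpha$ at once costs $W$. The quotient
tends to $(2b-2)q\ge2-8q$. For $q\le1/13$ we have
$2-8q\ge18/13>15/11\ge R(q)$.

\paragraph{Case 2: the first move is in block $j+1$.}
From $z$, an unchanged block costs $b$ and a changed block costs $b-2$. Moving to
$z$ at once shows that
\[
  O_n\le W-2N+2+2j .
\]
The algorithm is charged $2b-2$ for service in each of the first $j$ blocks, and
at least $b-2$ in every other block. Let $\ell\ge1$ be the total distance it
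travels. If $\ell\ge3$, then, using $2D\ge4N$, its charge is at least
\[
  3(D-2)+N(b-2)+jb\ \ge\ W+2N-6+jb .
\]
If $\ell\le2$, it never reaches $z$, because after its first move any route to
$z$ has total length at least $3$. It also moves in at most two blocks, one of
which is block $j+1$. A changed block without a move is charged $b+2$ at the
other point of $P$, and $2b-2\ge b+2$ at a point of $Q$. So the charge is at
least
\[
  (D-2)+j(2b-2)+(N-j)(b+2)-8\ =\ W+2N-10+j(b-4).
\]
The last bound thus holds for every $\ell\ge1$, and the ratio is at least
\[
  \min\Bigl\{\frac{W+2N-10}{W-2N+2},\ \frac{b-4}2\Bigr\}=R(q)-o(1).
\]

\subsection{Randomized Algorithms -- Theorem~\ref{thm:lower} (B)}

\begin{lemma}\label{lem:tests}
Let $D\ge6$, $b\ge4$ and $n\ge D+4N$. Fix $N$ disjoint intervals of length $b$ in
$[n]$, called \emph{tests}. There are a metric space and a prediction such that,
on inputs with one mismatch in each test and none elsewhere, every randomized
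algorithm has ratio at least
\[
  1+\frac{4N(1-1/b)-6}{n+D}.
\]
\end{lemma}
\begin{proof}
Let $P=[b]^N$. The side $Q$ consists of $p_0$, a point $r_t$ for each $t\in[n]$,
and a further point $r'_t$ for each $t$ in a test. If $t$ is in no test, then
$d(x,r_t)=1$ for all $x\in P$. If $t$ is the $i$-th index of the $j$-th test,
then
\[
  \bigl(d(x,r_t),\,d(x,r'_t)\bigr)=
  \begin{cases}(3,1)&\text{if }x_j=i,\\ (1,3)&\text{if }x_j\ne i.\end{cases}
\]
The prediction is $\hs_t=r_t$. Choose $z\in P$ uniformly at random. For each $j$,
replace $r_t$ by $r'_t$ at the $z_j$-th index of test $j$. Every request is then
at distance $1$ from $z$, so $O_n\le n+D$.

Fix the random choices of the algorithm. Under the accounting rule each request
is charged at least $1$. Call the rest of its charge the \emph{excess}. Let
$\xi_j=0$ if, just before test $j$, the page is at a point $x\in P$ with
$x_j=z_j$. Otherwise let $\xi_j=4$. The position before test $j$ is independent
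of $z_j$, so $\mathbb E\,\xi_j\ge4(1-1/b)$.

If the page does not move during test $j$, the excess in that test is at least
$\xi_j$. Indeed, at a point of $Q$ the excess is $b\ge4$. At a point $x\in P$
with $x_j\ne z_j$, both the $x_j$-th and the $z_j$-th request of the test cost
$3$.

Suppose that the algorithm makes $\mu\ge1$ moves. At most $\mu$ tests contain a
move, so its cost is at least
\[
  n+\sum_j\xi_j-4\mu+(D-2)\mu\ \ge\ n+D-6+\sum_j\xi_j .
\]
If it never moves, its cost is $2n\ge n+D+4N$, and the last bound holds again.
Taking expectations proves the lemma.
\end{proof}

It remains to place the tests so that Assumption~\ref{as:window} holds.

For the first bound, let $b=\lceil\kappa^{-1/2}\rceil\ge4$. Take $g$ groups of
$k$ adjacent tests, with $L$ indices between consecutive groups. Pad the sequence
at the end so that exactly $\max\{(g-1)L,D\}$ indices are in no test. An interval
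of length $L$ meets at most one group, so the assumption holds. We have $N=gk$,
$n\ge D+4N$ and $n+D=N(b+1/\kappa_g)$. Lemma~\ref{lem:tests} gives a ratio of at
least
\[
  1+4\kappa_g\frac{1-1/b}{1+b\kappa_g}-\frac3D
  \ \ge\ 1+4\kappa_g\Bigl(1-\frac1b-b\kappa\Bigr)-\frac3D .
\]
Here $1/b+b\kappa\le2\sqrt\kappa+\kappa\le\frac94\sqrt\kappa$. By
Lemma~\ref{lem:kappa} we can choose $g$ with $\kappa_g\ge\kappa-1/D$, and the
first bound follows.

For the second bound, let $b=\lfloor1/q\rfloor+1\ge5$ and $N=D$. Let the tests
partition $[n]$, so that $n=bN\ge D+4N$. Any $k+1$ mismatches span more than
$(k-1)b=qbL-b$ indices. Since $qb>1$, this exceeds $L$ for large $D$, and the
assumption holds. The ratio in Lemma~\ref{lem:tests} is now
$1+4(1-1/b)/(b+1)-o(1)$. The same layout with $N=D^2$ tests raises it to
$1+4(1-1/b)/b-o(1)$. As $q(1-q)\le1/b\le q$, we have
$4(1-1/b)/b\ge4q(1-q)^2\ge4q-8q^2$.

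\subsection{Two Points -- Theorem~\ref{thm:lower} (C)}

Let $X=\{0,1\}$ with $d(0,1)=1$ and $p_0=0$. Let $T$ be the even number in
$\{L+1,L+2\}$. Divide the sequence $0101\cdots$ into \emph{pairs} $01$ and into
periods of length $T$. Call the first $k$ pairs of each period \emph{tests}. The
adversary replaces every test by $00$ or $11$. Among any $k+1$ mismatches, two
are at least $T-1\ge L$ apart. So Assumption~\ref{as:window} holds. Note that
$k/T\to q$.

\paragraph{Deterministic algorithms.}
Let $\hs=(01)^{n/2}$ with $n$ a multiple of $T$, so that there are $N=kn/T$
tests. In each test, request twice the point opposite to the algorithm's position
just before the test. If the algorithm makes $\mu$ moves, it pays at least
$n/2+N+(D-2)\mu$.

Settling at the better of the two points costs at most $n/2+D$. A second offline
option is to serve each pair from the point opposite to the algorithm's position
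just before the pair. This costs at most $n/2-N+D(\mu+1)$. Use the first option
if $D\mu\ge N$ and the second otherwise. In both cases the algorithm pays at
least $O_n+2N(1-1/D)-D$. Since $O_n\le n/2+D$, letting $n\to\infty$ shows that
the ratio is at least $1+4(k/T)(1-1/D)=1+4q-o(1)$.

\paragraph{Randomized algorithms.}
Let $N=\lfloor(D-1)/2\rfloor$. The prediction is $1^D$ followed by the
alternating sequence, which is cut off after its $N$-th test. The alternating
part has length $n'\le NT/k$. Choose $z\in\{0,1\}$ uniformly and replace every
test by $zz$. Serving everything from $z$ costs $Z=D+n'/2-N$, for either value of
$z$.

Any algorithm pays at least $D$ on the prefix $1^D$. On the remainder, if it
makes $\mu$ moves there, it pays at least $n'/2-N+(D-1)\mu$. With probability
$1/2$ it starts the remainder at $1-z$. It then either moves or pays $n'/2+N$,
so it pays at least $2N$ more than $n'/2-N$. Its expected cost is therefore at
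least $Z+N$. Finally, $Z/N\le1+1/(2q)+o(1)$, which gives the claimed ratio.

\section{Robust Page Migration}

We now protect $\ALG$ against arbitrarily bad predictions.

\begin{theorem}\label{thm:robust}
For every $\lambda\in(0,1/2]$ there is a deterministic algorithm $\ALGRobust$,
which is given neither $q$ nor $\eps$, with the following guarantees. It is
$\cO(1/\lambda)$-competitive on all inputs. For every $q\le1/3$, it is
$\frac{1+\lambda}{1-\lambda}\cdot\frac{1+2q}{1-2q}$-competitive on the inputs
that satisfy Assumption~\ref{as:bucket}.
\end{theorem}

\begin{remark}\label{rem:tradeoff}
The order $1/\lambda$ is optimal for $\lambda\ge1/D$, even with randomization.
Take two points, $p_0=0$, $\hs=1^{2D}$ and $h=\lceil2\lambda D\rceil\le D$. On
$s=\hs$ the optimum is $D$, and an algorithm that stays at $0$ for $h$ requests
pays at least $D+h$. If it is $(1+\lambda)$-competitive on this input, it
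therefore moves by time $h$ with probability at least $1/2$. Its ratio on
$s=1^h0^{2D-h}$ is then at least $D/(2h)=\Omega(1/\lambda)$.
\end{remark}

\subsection{Algorithm $\ALGRobust$}

Let $\ALGOnline$ be the Move-To-Min algorithm of Awerbuch, Bartal and
Fiat~\cite{ABF}. After each phase of $D$ requests, it moves to a point minimizing
the total distance to the requests of that phase. Let $c$ be its path and let
$C_t=\cost_t(c)$. It is known that $C_n\le7O_n$. We recall the proof to confirm
that it needs no additive constant in our cost model.

Let $O^j$ be the cost of $o$ in phase $j$, and let $z_j$ be the point chosen
after that phase, with $O^0=0$ and $z_0=p_0$. The position of $o$ just before
phase $j$ has total distance at most $O^j$ to the requests of the phase. So does
its position at the end of the phase. For a complete phase, $z_j$ is therefore
within $2O^j/D$ of both positions. Serving phase $j$ from $z_{j-1}$ costs at most
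$2O^{j-1}+O^j$. The move to $z_j$, if it is made, costs at most $2O^{j-1}+2O^j$.
Summing gives $C_n\le7O_n$.

Put $r_t=C_t/(\lambda D)$. Define the \emph{guarded path} $g$ by $g_0=p_0$ and
\[
  g_t=\begin{cases}a_t&\text{if }d(p_0,a_t)\le r_t,\\
  g_{t-1}&\text{otherwise.}\end{cases}
\]
In the second case we call $t$ a \emph{waiting time}. Let $G_t=\cost_t(g)$. Since
$r_t$ is nondecreasing and $C_t\ge D\,d(p_0,c_t)$, we always have
\begin{equation}\label{eq:balls}
  d(p_0,g_t)\le r_t,\qquad d(p_0,c_t)\le\lambda r_t .
\end{equation}
Call $t$ \emph{safe} if $m(I)\le(|I|+D)/3$ for all intervals $I\subseteq[t]$. The
algorithm $\ALGRobust$ serves request $t$ from $g_t$ if $t$ is safe, and from
$c_t$ otherwise. All of this can be computed online.

\begin{lemma}\label{lem:guard}
For every input and every $t$, we have $G_t\le\frac{1+\lambda}{1-\lambda}A_t$.
\end{lemma}
\begin{proof}
The path $g$ visits a subsequence of the points of $a$, so it travels no farther.
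The service costs differ only on the set $S$ of waiting times in $[t]$. We may
assume that $S\ne\emptyset$. For $v\in S$ we have $d(p_0,g_v)<d(p_0,a_v)$, and so
\[
  d(g_v,s_v)\le d(p_0,a_v)+d(p_0,s_v)\le d(a_v,s_v)+2d(p_0,s_v).
\]
By~\eqref{eq:balls} we also have
$d(p_0,s_v)\le d(c_v,s_v)+\lambda\,d(p_0,a_v)$. The triangle inequality turns
this into
\[
  (1-\lambda)\,d(p_0,s_v)\le d(c_v,s_v)+\lambda\,d(a_v,s_v).
\]
Let $v^*=\max S$. Then
$\sum_{v\in S}d(c_v,s_v)\le C_{v^*}<\lambda D\,d(p_0,a_{v^*})$, which is at most
$\lambda$ times the movement cost of $a$ up to time $t$. Summing over $S$ gives
$(1-\lambda)\sum_{v\in S}d(p_0,s_v)\le\lambda A_t$. Hence
$G_t\le A_t+\frac{2\lambda}{1-\lambda}A_t$.
\end{proof}

\paragraph{Case 1: Assumption~\ref{as:bucket} holds with $q\le1/3$.}
All times are safe, so the algorithm pays $G_n$. The claimed ratio follows from
Lemma~\ref{lem:guard} and Theorem~\ref{thm:main}(A).

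\paragraph{Case 2: the input is arbitrary.}
The safe times form a prefix. Let $t$ be the last of them. Using~\eqref{eq:balls}
and Lemma~\ref{lem:prefix} below, the algorithm pays at most
\[
  G_t+D\,d(g_t,c_t)+(C_n-C_t)\ \le\ \frac{44C_t}\lambda+\frac{C_t}\lambda+C_n
  \ \le\ \frac{46C_n}\lambda\ \le\ \frac{322}{\lambda}\,O_n .
\]
The following lemma thus completes the proof of Theorem~\ref{thm:robust}.

\begin{lemma}\label{lem:prefix}
If $t$ is safe, then $G_t\le44\,C_t/\lambda$.
\end{lemma}
\begin{proof}
Let $\delta_v=d(a_v,c_v)$ and $u\le t$. On $\hs$, the path $a$ costs no more than
the path that follows $c$ through time $u$ and follows $a$ afterwards. Hence
$\hcost_u(a)\le\hcost_u(c)+D\delta_u$. By~\eqref{eq:twin} with horizon $u$,
\begin{equation}\label{eq:prefix}
  A_u\le C_u+D\delta_u+2\lev m .
\end{equation}
We apply this with two horizons.

First let $u$ be the last time in $[t]$ that is not a waiting time, or $u=0$ if
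there is none. Then $D\delta_u\le(1+1/\lambda)C_u$. Safety and~\eqref{eq:norm}
give $\lev m\le\lev w/3\le(A_u+C_u)/3$. So~\eqref{eq:prefix} yields
$A_u\le5C_u+3D\delta_u\le7C_u/\lambda$. By Lemma~\ref{lem:guard},
\begin{equation}\label{eq:early}
  G_u\le3A_u\le21\,C_t/\lambda .
\end{equation}

Next let $\tau$ maximize $\frac25v-m([v])$ over $v\in\{0,\dots,t\}$. Every
interval $I$ ending at $\tau$ then has $m(I)\le\frac25|I|$. Moreover,
$\frac25(t-\tau)\le m((\tau,t])\le\frac13(t-\tau+D)$, so $t-\tau\le5D$. With
horizon $\tau$, inequalities~\eqref{eq:norm} and~\eqref{eq:prefix} give
$\lev w\le2C_\tau+D\delta_\tau+2\lev m$. Since
$\delta_\tau=\lev{\mathbf 1_{\tau\in I}}$, this reads
\[
  \lev{\,w-D\mathbf 1_{\tau\in I}-2m\,}\le2C_\tau .
\]
On a run containing $\tau$, the function in the brackets equals
$|I|-2m(I)\ge|I|/5$. On any other run it equals $|I|+2D-2m(I)\ge|I|/3$, by
safety. Therefore $\sum_{v\le\tau}\delta_v\le10C_\tau$.

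Finally, every $v\in(u,t]$ is a waiting time. So $g$ does not move at $v$, and
$\delta_v\ge(1-\lambda)r_v$. By~\eqref{eq:balls},
$d(g_v,c_v)\le(1+\lambda)r_v\le\min\{3\delta_v,\frac32r_t\}$. We use the first
bound for $v\le\tau$ and the second for $v>\tau$, and obtain
\[
  G_t-G_u\le C_t+\sum_{v\in(u,t]}d(g_v,c_v)
  \le C_t+30C_t+5D\cdot\tfrac32r_t\le23\,C_t/\lambda .
\]
Adding~\eqref{eq:early} proves the lemma.
\end{proof}

\end{document}
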